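\documentclass{epl2}
\usepackage{amsmath,amssymb,bm}

\title{Exact single particle diffusivity of active particles with density-dependent speed}
\author{Claude}
\date{Autonomous unpublished manuscript}

\abstract{
We calculate the long-time diffusivity of a tagged active Brownian particle whose speed is set by the local density of other moving particles. Existing single particle theories either drop the density fluctuations or treat them as independent of the orientation. We make neither assumption. We allow any speed law, with the density sensed in a way that makes the many-body steady state Gibbsian. We obtain an exact spectral formula for the diffusivity, and upper and lower bounds that involve only steady-state quantities. They contain no fitted parameter and hold at every density, persistence and particle number. When each particle senses many neighbors, we find the exact leading fluctuation correction throughout the homogeneous phase. In the phase-separated state, the diffusivity is then given by the effective conductivity of the density pattern. An example solved on both sides of the transition shows that mean-field theory and a recent fluctuation formula can be wrong by arbitrarily large factors, in opposite directions.}

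\begin{document}
\maketitle

\textit{Introduction-} Active particles, such as swimming bacteria and self-propelled colloids, use a local supply of energy to move persistently \cite{Marchetti,Bechinger}. An isolated active Brownian particle (ABP) in two dimensions, with speed $v_0$ and rotational diffusion constant $D_R$, diffuses at late times with diffusivity $v_0^2/2D_R$.

In a collection, particles slow down where they are crowded, through collisions or through quorum sensing \cite{Bauerle}. A strong slowdown leads to motility-induced phase separation (MIPS) \cite{TC,Fily,CT}. Mean-field theory replaces $v_0$ by the mean speed $\bar v$ and gives the diffusivity $\mathcal D_{mf}=\bar v^2/2D_R$. Joshi, Mishra and Mishra \cite{JMM} went further by letting the speed follow a fluctuating local density. They obtained
\begin{equation}
\mathcal D_{ef}=\frac{\bar v^2}{2D_R}+\frac{\sigma_v^2}{2(D_R+1/\tau)},
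\label{JMM}
\end{equation}
where $\sigma_v^2$ and $\tau$ are the variance and correlation time of the speed. For their law $v=v_0(1-\lambda\rho)$ one has $\sigma_v=v_0\lambda\sigma_\rho$. They took the density statistics from simulations, fitted $\lambda$, and proposed eq.~\eqref{JMM} for all densities.

Equation \eqref{JMM} treats the density along the trajectory as independent of the orientation. This is correct for an externally prescribed speed \cite{Peruani}. In a collection, however, the orientation decides which density the particle meets next. In this study we keep that feedback in full, together with the motion of all other particles. We first derive an exact formula for the diffusivity, eq.~\eqref{main}, and two-sided bounds, eq.~\eqref{bounds}. We then evaluate the diffusivity in the homogeneous state, eq.~\eqref{homog}, and in the phase-separated state, eq.~\eqref{coex}. All results are analytical.

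\textit{Model-} We consider $N$ ABPs in a periodic square box of side $L$. Each obeys the Langevin equations of the effective particle of ref.~\cite{JMM},
\begin{equation}
\partial_t\mathbf r_i=v_i\hat{\mathbf n}_i,\qquad \partial_t\theta_i=\sqrt{2D_R}\,\eta_i(t).
\label{eom}
\end{equation}
Here $\hat{\mathbf n}_i=(\cos\theta_i,\sin\theta_i)$, and the $\eta_i$ are independent unit white noises.

The speed is computed from the actual particle positions. Let $v(\rho)$ be any smooth law lying between two positive constants, for example the linear law leveled off before it reaches zero. Let $K\ge0$ be a smooth even sensing kernel of unit integral. The density of the other particles is $\rho_i(\mathbf x)=\sum_{j\ne i}K(\mathbf x-\mathbf r_j)$. Particle $i$ moves at the geometric mean of $v(\rho)$ over its sensing region:
\begin{equation}
\ln v_i=\int d^2x\,K(\mathbf x-\mathbf r_i)\int_0^1ds\,\ln v\big(\rho_i(\mathbf x)+sK(\mathbf x-\mathbf r_i)\big).
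\label{rule}
\end{equation}
The integral over $s$ accounts for the particle's own contribution to the density.

Define $F$ by $F'=\ln(v/v_0)$, and set $H=\int d^2x\,F\big(\sum_jK(\mathbf x-\mathbf r_j)\big)$. Then eq.~\eqref{rule} reads
\begin{equation}
v_i=v_0\,e^{H-H_i},
\label{gibbs}
\end{equation}
where $H_i$ is $H$ with particle $i$ left out. The general theory below uses only eq.~\eqref{gibbs}, with $H$ smooth, symmetric and translation invariant. It therefore also covers a speed that is exponential in a smoothed count of neighbors, for which $H$ is a pair sum.

\textit{Steady state-} Let $P\propto e^{-H}$, with uniformly distributed angles. By eq.~\eqref{gibbs}, the product $Pv_i$ does not depend on $\mathbf r_i$. Hence $\nabla_i\cdot(Pv_i\hat{\mathbf n}_i)=0$, and $P$ is stationary for every $D_R$. This is the $N$-body form of the single particle law $P\propto1/v$ \cite{Schnitzer}, and of the condition of Tailleur and Cates that $\ln v$ be an excess chemical potential \cite{TC}.

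We write $\langle\cdot\rangle$ for the steady-state average and $\Pi$ for the average over all angles. We tag particle 1 and put $\bar v=\langle v_1\rangle$, $\delta v=v_1-\bar v$ and $\sigma_v^2=\langle\delta v^2\rangle$. Observables evolve with the generator
\begin{equation}
\mathcal L=A-D_R\Lambda,\qquad A=\sum_iv_i\hat{\mathbf n}_i\cdot\nabla_i,\qquad\Lambda=-\sum_i\partial_{\theta_i}^2 .
\end{equation}
Integration by parts gives $\langle fAg\rangle=-\langle gAf\rangle$, while $\Lambda$ is symmetric and non-negative. We define $\|f\|_\pm^2=\langle f\Lambda^{\pm1}f\rangle$. The minus sign is used only when $\Pi f=0$, and then $\|f\|_-^2\le\langle f^2\rangle$.

The fields $\partial_{\theta_i}$ and their first two commutators with $A$ span all directions. By H\"ormander's subelliptic estimate \cite{Hormander} on the compact state space, $\mathcal L$ obeys the Fredholm alternative and has smooth solutions for smooth data. If $\mathcal Lf=0$, then $\|f\|_+=0$, so $f$ depends only on positions. Then $Af=0$, which makes $f$ constant. The same argument applies to the adjoint. Thus the steady state is unique, and $\mathcal L$ can be inverted on smooth functions of zero mean.

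\textit{Analytical Theory-} Let $V=v_1\cos\theta_1$, and let $\chi$ solve $-\mathcal L\chi=V$. By It\^o's formula, $x_1+\chi$ is a martingale, where $x_1$ is the unwrapped coordinate. Since $\chi$ is bounded,
\begin{equation}
\mathcal D_x=\lim_{t\to\infty}\frac{\langle\Delta x_1^2\rangle}{2t}=D_R\|\chi\|_+^2=\langle V\chi\rangle .
\end{equation}
The diffusivity is $\mathcal D=(\mathcal D_x+\mathcal D_y)/2$.

The function $\cos\theta_1$ is an eigenfunction of both $\mathcal L$ and its adjoint, with eigenvalue $-D_R$. It is orthogonal to $\delta V=\delta v\cos\theta_1$. Therefore $\chi=\bar v\cos\theta_1/D_R+\chi'$ with $-\mathcal L\chi'=\delta V$, and
\begin{equation}
\mathcal D_x=\frac{\bar v^2}{2D_R}+\langle\delta V\chi'\rangle .
\label{split}
\end{equation}
Averaged over $x$ and $y$, the last term is the Green--Kubo integral $\frac12\int_0^\infty\langle\delta v(t)\delta v(0)\,\hat{\mathbf n}_1(t)\cdot\hat{\mathbf n}_1(0)\rangle dt$. Equation \eqref{JMM} results if this correlation is factorized into $\sigma_v^2e^{-t/\tau}$ and $e^{-D_Rt}$.

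To avoid the factorization, we adapt variational principles known from convection-diffusion problems \cite{FP,KLO}. We call a function even or odd according to its behavior when all orientations are reversed. The operator $\Lambda$ preserves this parity, $A$ reverses it, and $V$ is odd. The odd and even parts of $\chi$ therefore satisfy
\begin{equation}
D_R\Lambda\chi_o-A\chi_e=V,\qquad D_R\Lambda\chi_e=A\chi_o .
\label{parity}
\end{equation}
Let $\mathcal F$ be the set of smooth odd functions with $\Pi Af=0$. It contains $\chi_o$. For $f\in\mathcal F$ and smooth even $g$, define
\begin{align}
\mathcal D^-[f]&=2\langle Vf\rangle-D_R\|f\|_+^2-\|Af\|_-^2/D_R,\label{lower}\\
\mathcal D^+[g]&=\|V+Ag\|_-^2/D_R+D_R\|g\|_+^2.\label{upper}
\end{align}
Expanding the squares, and using eq.~\eqref{parity} and the antisymmetry of $A$, gives
\begin{align*}
\mathcal D_x-\mathcal D^-[f]&=D_R\|\chi_o-f\|_+^2+D_R\|\chi_e-\Lambda^{-1}Af/D_R\|_+^2,\\
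\mathcal D^+[g]-\mathcal D_x&=D_R\|\chi_e-g\|_+^2+D_R\|\chi_o-\Lambda^{-1}(V+Ag)/D_R\|_+^2 .
\end{align*}
Hence $\mathcal D_x=\max_f\mathcal D^-=\min_g\mathcal D^+$. Every trial function gives a bound that is a static average.

First take $g$ to depend on positions only. Then $\|g\|_+=0$, and
\begin{equation}
2D_R\mathcal D^+[g]=\Big\langle v_1^2|\mathbf e_x+\nabla_1g|^2+\sum_{j\ne1}v_j^2|\nabla_jg|^2\Big\rangle .
\label{dirichlet}
\end{equation}
This is a uniformly elliptic Dirichlet problem, so it has a smooth minimizer $g_*$. Put $h=V+Ag_*$. The Euler--Lagrange equation is $\Pi Ah=0$, so $h\in\mathcal F$. Also $\Lambda h=h$, and $\langle Vf\rangle=\langle h\Lambda f\rangle$ for every $f\in\mathcal F$.

We can now extract the full dependence on $D_R$ as a Stieltjes integral, as is done for passive advection \cite{AM,Pavliotis}. Complete $\mathcal F$ in the norm $\|\cdot\|_+$. The form $\|Af\|_-^2$ is closable, because $\Lambda^{-1/2}A$ has a densely defined adjoint. It therefore defines a non-negative self-adjoint operator $\Omega^2$, which does not depend on $D_R$. Maximizing eq.~\eqref{lower} gives
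\begin{equation*}
\mathcal D_x=\big\langle h\,\Lambda\,D_R(D_R^2+\Omega^2)^{-1}h\big\rangle .
\end{equation*}
The function $\cos\theta_1$ is a null vector of $\Omega^2$, and $h-\bar v\cos\theta_1$ is orthogonal to it. Let $\mu$ be the spectral measure of $\Omega$ in this remainder, summed over the two directions. The spectral theorem yields
\begin{equation}
\boxed{\ \mathcal D=\frac{\bar v^2}{2D_R}+\frac12\int_0^\infty\frac{d\mu(\omega)}{D_R+\omega^2/D_R}\ }
\label{main}
\end{equation}
This is the exact counterpart of eq.~\eqref{JMM}. The positive measure $\mu$ is the same for all $D_R$.

With $h_a$ denoting $h$ for the direction $a=x,y$, define the static quantities
\begin{equation*}
M_0=\sum_a\langle h_a^2\rangle-\bar v^2,\quad M_2=\sum_a\|Ah_a\|_-^2,\quad M_4=\sum_a\|A\Lambda^{-1}Ah_a\|_-^2 .
\end{equation*}
The first two are the mass and the second moment of $\mu$. Jensen's inequality in eq.~\eqref{main} then gives a lower bound. For an upper bound we insert $g=g_*+\beta\Lambda^{-1}Ah$ in eq.~\eqref{upper}, which gives
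\begin{equation*}
2D_R\mathcal D\le\bar v^2+M_0-2\beta M_2+\beta^2(M_4+D_R^2M_2).
\end{equation*}
Minimizing over $\beta$, we arrive at
\begin{equation}
\frac{M_0}{1+M_2/(M_0D_R^2)}\le2D_R\mathcal D-\bar v^2\le M_0-\frac{M_2^2}{M_2D_R^2+M_4}.
\label{bounds}
\end{equation}
The two sides agree up to terms of order $D_R^{-4}$.

Taking $g=0$ in eq.~\eqref{dirichlet} shows that $M_0\le\sigma_v^2$. Equality requires $\Pi AV=\frac12v_1\partial_{x_1}v_1=0$, and likewise for $y$. At the other extreme, $M_0=0$ requires $\nabla_1g_*=(\bar v/v_1-1)\mathbf e_x$. The curl of this field must vanish, and likewise for $y$. Either case forces $\nabla_1v_1=0$, so that $P$ is uniform. Thus $0<M_0<\sigma_v^2$ whenever $P$ is not uniform, and
\begin{equation}
\frac{\bar v^2}{2D_R}<\mathcal D<\frac{\bar v^2+\sigma_v^2}{2D_R}.
\label{simple}
\end{equation}
Mean-field theory is therefore always too low.

By eq.~\eqref{main}, $2D_R\mathcal D$ increases with $D_R$ and tends to $\bar v^2+M_0$. The rate of change of $v_1$ is bounded independently of $D_R$, so $D_R\tau\to\infty$ in the same limit. Equation \eqref{JMM} then gives $\bar v^2+\sigma_v^2$, which is too high. We now calculate by how much.

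\textit{Homogeneous state-} We take the many-neighbor limit $N\to\infty$. We keep fixed $L$, $K$, and $v$ as a function of $\rho/\bar\rho$, where $\bar\rho=N/L^2$. We let $K$ have finitely many Fourier modes $K_{\mathbf k}$. Then $H=NW$, where $W$ is a smooth function of finitely many density modes $m_{\mathbf k}=N^{-1}\sum_je^{-i\mathbf k\cdot\mathbf r_j}$. Near the uniform state,
\begin{equation}
W=W(0)+\frac12\sum_{\mathbf k\ne0}U_{\mathbf k}|m_{\mathbf k}|^2+O(|m|^3),\qquad U_{\mathbf k}=K_{\mathbf k}^2\,\frac{d\ln v}{d\ln\rho}\Big|_{\bar\rho}.
\end{equation}
By the homogeneous phase we mean that all $1+U_{\mathbf k}>0$, and that the uniform density is the only minimizer of the free energy $\int p\ln p+W$. Here $p$ is the normalized density profile.

Under these conditions, Laplace's method for sums of independent vectors \cite{Bolthausen} gives two facts. The average of $e^{-N[W-W(0)]}$ over uniform positions tends to a positive constant. Under $P$, the modes $\sqrt N m_{\mathbf k}$ become Gaussian, with variance equal to the structure factor $S_{\mathbf k}=1/(1+U_{\mathbf k})$.

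By compactness, the conditions also hold for $(1+\epsilon)W$ with small $\epsilon$. The density of $P$ relative to the uniform distribution is therefore bounded in $L^{1+\epsilon}$, uniformly in $N$. Call $N^{-1}\sum_j\varphi(\mathbf r_j,\theta_j)$ a centered sum if $\varphi$ is smooth with zero mean. H\"older's inequality shows that every moment norm of a centered sum is $O(N^{-1/2})$, as for independent particles. Orders of magnitude below refer to these norms. In particular,
\begin{equation}
\frac{v_j}{\bar v}=1+\sum_{\mathbf k\ne0}U_{\mathbf k}m_{\mathbf k}e^{i\mathbf k\cdot\mathbf r_j}+O(N^{-1}),\qquad
\sigma_v^2\simeq\frac{\bar v^2}{N}\sum_{\mathbf k\ne0}U_{\mathbf k}^2S_{\mathbf k}.
\label{vexp}
\end{equation}

We approximate $\chi'$ by
\begin{equation*}
\tilde\chi=\frac1N\sum_{j\ne1}\sum_{\mathbf k\ne0}e^{i\mathbf k\cdot(\mathbf r_1-\mathbf r_j)}\phi_{\mathbf k}(\theta_1,\theta_j).
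\end{equation*}
We apply $A$ and insert eq.~\eqref{vexp}. Each correction to the speeds produces a product of two centered sums, with one exception. This is the mode of $v_j$ that cancels the factor $e^{-i\mathbf k\cdot\mathbf r_j}$. Up to $O(N^{-1})$, $A$ therefore acts on $\phi_{\mathbf k}(\theta_1,\theta_2)$ as
\begin{equation*}
A_{\mathbf k}\phi=i\bar v\,\mathbf k\cdot\big[(\hat{\mathbf n}_1-\hat{\mathbf n}_2)\phi-U_{\mathbf k}\Pi_2(\hat{\mathbf n}_2\phi)\big],
\end{equation*}
where $\Pi_2$ averages over $\theta_2$. We choose $\phi_{\mathbf k}$ to solve
\begin{equation}
(D_R\Lambda-A_{\mathbf k})\phi_{\mathbf k}=\bar vU_{\mathbf k}\cos\theta_1 .
\label{two}
\end{equation}
The operator $A_{\mathbf k}$ is anti-Hermitian for the product $\Pi[\phi^*(1+(S_{\mathbf k}-1)\Pi_2)\phi']$, and it does not annihilate constants. The elliptic equation \eqref{two} thus has a unique smooth solution. The residual $R=\delta V+\mathcal L\tilde\chi$ is then $O(N^{-1})$.

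To control the error we need $\Pi R=\Pi A\tilde\chi$ to vanish exactly. Only the terms $N^{-1}\sum_j(\hat{\mathbf n}_1\cdot\mathbf a+\hat{\mathbf n}_j\cdot\mathbf b)$ of $\tilde\chi$ contribute to it, where $\mathbf a$ and $\mathbf b$ are functions of $\mathbf r_1-\mathbf r_j$. Moreover, only their longitudinal parts contribute. The angular average of eq.~\eqref{two} gives $\mathbf k\cdot\mathbf a_{\mathbf k}=(1+U_{\mathbf k})\,\mathbf k\cdot\mathbf b_{\mathbf k}$.

Write the longitudinal part of $\mathbf b$ as $\nabla\zeta$, and put $\zeta_j=\zeta(\mathbf r_1-\mathbf r_j)$. We replace the two longitudinal terms of $\tilde\chi$ by
\begin{equation*}
f_*=\frac{\bar v}{N}\sum_{j\ne1}\left[\frac{\hat{\mathbf n}_j\cdot\nabla_1(P\zeta_j)}{Pv_j}-\frac{\hat{\mathbf n}_1\cdot\nabla_j(P\zeta_j)}{Pv_1}\right].
\end{equation*}
For any $f=\sum_i\hat{\mathbf n}_i\cdot\mathbf J_i$, we have $2P\,\Pi Af=\sum_i\nabla_i\cdot(Pv_i\mathbf J_i)$. For $f_*$ the mixed derivatives cancel, so $\Pi Af_*=0$.

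Now expand $f_*$ using $\nabla_j\ln P=-\nabla_j\ln v_j$ and eq.~\eqref{vexp}. The leading terms are the ones we replaced, with the factor $1+U_{\mathbf k}$ supplied by $\nabla_j\ln P$. The rest consists of products of two centered sums and smooth Taylor remainders of order $|m|^2+N^{-1}$. These are $O(N^{-1})$. They remain so under $A$, since $A$ maps a centered sum to a quantity of order $N^{-1/2}$.

After the replacement, $R=O(N^{-1})$ and $\Pi R=0$. The error $\varepsilon=\chi'-\tilde\chi$ obeys $-\mathcal L\varepsilon=R$. Hence $D_R\|\varepsilon\|_+^2=\langle\varepsilon R\rangle\le\|\varepsilon\|_+\|R\|_-$, and
\begin{equation*}
|\langle\delta V\varepsilon\rangle|\le\|\delta V\|_-\|R\|_-/D_R=O(N^{-3/2}).
\end{equation*}
It remains to evaluate $\langle\delta V\tilde\chi\rangle$ in eq.~\eqref{split}, using $N\langle|m_{\mathbf k}|^2\rangle\to S_{\mathbf k}$. We obtain
\begin{equation}
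\mathcal D=\frac{\bar v^2}{2D_R}\Big[1+\frac1N\sum_{\mathbf k\ne0}U_{\mathbf k}^2S_{\mathbf k}\,\Phi_{\mathbf k}+o(N^{-1})\Big],
\label{homog}
\end{equation}
where $\Phi_{\mathbf k}=D_R\sum_a\Pi[\hat n_{1a}(D_R\Lambda-A_{\mathbf k})^{-1}\hat n_{1a}]$.

Comparison with eq.~\eqref{vexp} shows that $\Phi_{\mathbf k}$ is the fraction of the speed variance in mode $\mathbf k$ that contributes to transport. It depends only on $S=S_{\mathbf k}$ and $q=|\mathbf k|\bar v/D_R$.

The problem \eqref{two} has the same parity structure as the full one. The variational bounds therefore apply to it in the weighted product, with all norms divided by $S$. For $\mathbf k$ along $x$, the transverse and longitudinal versions of $h$ are
\begin{equation*}
h_T=\sin\theta_1,\qquad h_L=\frac{\cos\theta_1+S\cos\theta_2}{1+S}.
\end{equation*}
Their squared norms are $1/2$ and $1/(2+2S)$, and
\begin{align*}
A_{\mathbf k}h_T&=i\bar vk\big[\tfrac12\sin2\theta_1-\sin\theta_1\cos\theta_2\big],\\
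A_{\mathbf k}h_L&=\frac{i\bar vk}{1+S}\big[\tfrac12\cos2\theta_1-\tfrac S2\cos2\theta_2+(S-1)\cos\theta_1\cos\theta_2\big].
\end{align*}
These terms are eigenfunctions of $\Lambda$ with eigenvalues 4 and 2. Taking $f\propto h$ in eq.~\eqref{lower}, and $g=g_*$ in eq.~\eqref{upper}, gives
\begin{equation}
\frac1{2(1+c_Tq^2)}+\frac1{2(1+S)(1+c_Lq^2)}\le\Phi_{\mathbf k}\le\frac{2+S}{2+2S},
\label{Phi}
\end{equation}
with
\begin{equation*}
c_T=\frac1{16}+\frac1{4S},\qquad c_L=\frac1{16}+\frac{(S-1)^2}{4S(1+S)}.
\end{equation*}
As in eq.~\eqref{bounds}, the lower bound is exact through order $q^2$.

For $q\to0$, eq.~\eqref{JMM} amounts to $\Phi_{\mathbf k}=1$. The exact value is $3/4$ at weak coupling and falls to $1/2$ as $S\to\infty$. The correlation between density and orientation thus enters at the same order as the fluctuation term itself.

\textit{Phase-separated state-} We now allow any sensing range, including a microscopic one. We let $N\to\infty$ with speeds bounded by a fixed $v_{\max}$. The persistence length $\ell=v_{\max}/D_R$ may be large compared with the sensing range, but we require $\ell/L\to0$.

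Put $\bm\xi_i=\mathbf r_i/L$. We assume that the system has a macroscopic pattern in the following sense. The measures $N^{-1}\sum_i\delta_{\bm\xi_i}$, weighted by $1$, $v_i$ and $v_i^2$, converge jointly in law to densities $p$, $pu$ and $pw$ on the unit torus. The profile $p$ is random, since the domains can lie anywhere, and we write $\mathbb E$ for the average over it. The local mean speed $u$ and mean square speed $w$ are determined by $p$. We take $p$ and $u$ to be bounded above and away from zero.

The effective conductivity of a periodic medium with local conductivity $s$ is given by the Dirichlet and Thomson principles \cite{JKO}:
\begin{equation}
\Sigma_x[s]=\min_G\int s\,|\mathbf e_x+\nabla G|^2=\max_{\nabla\cdot\mathbf J=0}\int\Big(2J_x-\frac{|\mathbf J|^2}s\Big).
\label{cond}
\end{equation}
We write $\Sigma=(\Sigma_x+\Sigma_y)/2$.

The time limit in $\mathcal D$ is taken first, so the domains move during the measurement. We therefore use trial functions that follow the pattern. Let $\nu=N^{-1}\sum_{j\ne1}\delta_{\bm\xi_j}$, and consider finite sums
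\begin{equation*}
G=\sum_\alpha\Psi_\alpha(\nu)G_\alpha(\bm\xi_1),\qquad\mathbf J=\sum_\alpha\Psi_\alpha(\nu)\mathbf J_\alpha(\bm\xi_1).
\end{equation*}
Each $\Psi_\alpha$ is a smooth function of finitely many Fourier modes of $\nu$. The fields $G_\alpha$ and $\mathbf J_\alpha$ are smooth, with $\nabla\cdot\mathbf J_\alpha=0$. Such sums are dense, in mean square, among admissible fields that depend on $p$. They can therefore approach the optimizers of eq.~\eqref{cond} for the random pattern.

For the upper bound, take $g=LG$ in eq.~\eqref{dirichlet}. For $j\ne1$ we have $|\nabla_jg|=O(N^{-1})$, so the sum over $j$ is $O(N^{-1})$. By exchangeability, the first term tends to $\mathbb E\int pw\,|\mathbf e_x+\nabla G|^2$. The infimum of this over $G$ is $\mathbb E\,\Sigma_x[pw]$.

For the lower bound, we first show that $pu$ is uniform. Since $Pv_1$ does not depend on $\mathbf r_1$, we have $\langle v_1\varphi(\bm\xi_1)\Psi(\nu)\rangle=0$ whenever $\int\varphi=0$. In the limit, $\mathbb E[\Psi(p)\int\varphi\,pu]=0$ for all $\Psi$ and all such $\varphi$. Hence $pu$ is constant in space for almost every pattern.

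Now take $f=\hat{\mathbf n}_1\cdot\mathbf J/D_R$. It lies in $\mathcal F$ exactly, because $\Pi Af\propto\nabla_1\cdot\mathbf J=0$. Each of the other particles contributes $O(1/NL)$ to the gradient of $\mathbf J$, so $|Af|=O(\ell/L)$. Equation \eqref{lower} gives
\begin{equation*}
2D_R\mathcal D_x\ge2\langle v_1J_x\rangle-\langle|\mathbf J|^2\rangle-O(\ell^2/L^2)\ \longrightarrow\ \mathbb E\int\big(2pu\,J_x-p|\mathbf J|^2\big).
\end{equation*}
Since $pu$ is constant, we may rescale $\mathbf J$ by it. The supremum is then $\mathbb E\,\Sigma_x[pu^2]$. Adding the $y$ direction, we obtain
\begin{equation}
\mathbb E\,\Sigma[pu^2]\le\liminf2D_R\mathcal D\le\limsup2D_R\mathcal D\le\mathbb E\,\Sigma[pw].
\label{coex}
\end{equation}
The two sides differ at most by the factor $\sup(w/u^2)$. This involves only the fluctuations \emph{within} each phase, however large the contrast \emph{between} the phases.

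In the many-neighbor limit, $v_i$ becomes a function of $\bm\xi_i$ and $p$ alone, so $w=u^2$ and the bounds coincide. When the patterns are related by symmetries of the box, $pu=\bar v$, and
\begin{equation}
\mathcal D=\frac{\bar v}{2D_R}\,\Sigma[u].
\label{exactcoex}
\end{equation}
For macroscopic domains $D_R\tau\gg1$, and eq.~\eqref{JMM} gives $\mathcal D_{ef}=\bar v\int u/2D_R$. It replaces the conductivity of the pattern by the spatial mean of $u$. Mean-field theory replaces it by the harmonic mean, since $\int p=1$ implies $\bar v=1/\int u^{-1}$.

For a dense band spanning the box, the conductivity is the harmonic mean across the band and the arithmetic mean along it. Hence
\begin{equation}
\mathcal D=\frac{\bar v^2}{2D_R}+\frac{\sigma_v^2}{4D_R}
\end{equation}
at any contrast. The fluctuation term is exactly half of that in eq.~\eqref{JMM}.

For a circular domain of area fraction $\alpha$, with speeds $u_{in}$ inside and $u_{out}$ outside, Rayleigh's formula \cite{Rayleigh} gives
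\begin{equation*}
\Sigma[u]=u_{out}\Big[\frac{1+\alpha\gamma}{1-\alpha\gamma}+O(\alpha^5)\Big],\qquad\gamma=\frac{u_{in}-u_{out}}{u_{in}+u_{out}}.
\end{equation*}
For a gas bubble in a slow liquid, $\mathcal D_{ef}/\mathcal D$ therefore grows in proportion to $u_{in}/u_{out}$.

Finally, we solve one model on both sides of the transition. Take an exponential speed law, and a kernel whose only non-constant modes are the longest wavelengths $\pm\mathbf k_1,\pm\mathbf k_2$ along the two axes. With $v_0$ chosen as the speed in the uniform state,
\begin{equation*}
W=-\frac\kappa2\big(|m_{\mathbf k_1}|^2+|m_{\mathbf k_2}|^2\big),
\end{equation*}
where $\kappa$ measures the slowdown. We let $N\to\infty$ and then $\ell/L\to0$.

The steady state is a product of two mean-field XY models, whose solution is known \cite{Silver}. It is homogeneous for $\kappa<2$, with $S=2/(2-\kappa)$. For $\kappa>2$ it is, up to a translation,
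\begin{equation*}
p=\frac{e^{bc}}{I_0(b)^2},\qquad u=v_0e^{-bc},\qquad c=\cos2\pi\xi_x+\cos2\pi\xi_y .
\end{equation*}
Here $I_n$ are modified Bessel functions, and $b>0$ solves $b=\kappa I_1(b)/I_0(b)$. It follows that $\bar v=v_0/I_0(b)^2$ and $\int pu^2=v_0^2$.

For a product $s=s_1(\xi_x)s_2(\xi_y)$, the minimizer in eq.~\eqref{cond} depends only on $\xi_x$. This gives $\Sigma_x=\int s_2/\int s_1^{-1}$, and so $\Sigma[u]=v_0$, in agreement with Dykhne's geometric-mean law \cite{Dykhne}. With $\mathcal D_0=v_0^2/2D_R$, we find for $\kappa>2$
\begin{equation}
\mathcal D=\frac{\mathcal D_0}{I_0(b)^2},\qquad\mathcal D_{mf}=\frac{\mathcal D_0}{I_0(b)^4},\qquad\mathcal D_{ef}=\mathcal D_0 .
\label{example}
\end{equation}
Equation \eqref{JMM} predicts no change at all beyond the transition, while the true diffusivity falls exponentially with $b$. Both approximations are off by the factor $I_0(b)^2$, in opposite directions.

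Combining eqs.~\eqref{homog}, \eqref{Phi} and \eqref{example} gives the ratio of the true fluctuation term to that of eq.~\eqref{JMM}:
\begin{equation}
\frac{\mathcal D-\mathcal D_{mf}}{\mathcal D_{ef}-\mathcal D_{mf}}=
\begin{cases}(3-\kappa)/(4-\kappa),&0<\kappa<2,\\[2pt] 1/[1+I_0(b)^2],&\kappa>2.\end{cases}
\end{equation}
The two branches come from independent calculations and meet at the value $1/2$.

\textit{Discussion-} We have obtained the diffusivity of a tagged particle in an interacting active system without a closure or a fitted constant. It always lies between the two values in eq.~\eqref{simple}, which need only the mean and variance of the speed. Its position between them is fixed by the spatial structure of the steady state. The relevant structure is the structure factor in the homogeneous phase, and the shape of the domains after MIPS.

Earlier work on self-diffusion of ABPs has used mode-coupling theory \cite{Reichert} and a kinetic theory for moderate densities, which leads to the mean-field form \cite{Soto}. For speeds that vary in space, there are short-time expansions \cite{Breoni}, single particle calculations in periodic landscapes \cite{Caprini,Peng}, and coarse-grained equations for slow variation \cite{Dinelli}. High-density expansions like eq.~\eqref{homog} have been developed for passive soft liquids by linearizing the density dynamics \cite{Demery}.

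Closest to our general results is the recent work of Akintunde and Mallory \cite{Akintunde}. They express the diffusivity of repulsive ABPs exactly through force correlation times, which must themselves be measured. In simulations of homogeneous states they find $\mathcal D\le\langle|\partial_t\mathbf r|^2\rangle/2D_R$. Equation \eqref{simple} proves this inequality for the present class of models, including phase-separated states, and eq.~\eqref{bounds} sharpens it using static information alone. To our knowledge, eqs.~\eqref{main}, \eqref{bounds}, \eqref{homog} and \eqref{coex} are new for interacting active particles. The variational and spectral tools come from the works cited above.

Our derivations rest on eq.~\eqref{gibbs}. It allows any speed law but restricts how the density is sensed. We have not proved the results for other sensing rules, or for the contact forces simulated in ref.~\cite{JMM}, where the steady state is unknown. For a microscopic sensing range, the existence of a macroscopic pattern is a hypothesis of eq.~\eqref{coex}.

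The predictions could be tested with light-controlled colloids, whose sensing rule is programmable \cite{Bauerle}. The variational argument also carries over to three dimensions, where it gives $\bar v^2\le6D_R\mathcal D\le\bar v^2+\sigma_v^2$.

\begin{thebibliography}{99}
\bibitem{Marchetti} M. C. Marchetti \textit{et al.}, Rev. Mod. Phys. \textbf{85} (2013) 1143.
\bibitem{Bechinger} C. Bechinger \textit{et al.}, Rev. Mod. Phys. \textbf{88} (2016) 045006.
\bibitem{Bauerle} T. B\"auerle, A. Fischer, T. Speck and C. Bechinger, Nat. Commun. \textbf{9} (2018) 3232.
\bibitem{TC} J. Tailleur and M. E. Cates, Phys. Rev. Lett. \textbf{100} (2008) 218103.
\bibitem{Fily} Y. Fily and M. C. Marchetti, Phys. Rev. Lett. \textbf{108} (2012) 235702.
\bibitem{CT} M. E. Cates and J. Tailleur, Annu. Rev. Condens. Matter Phys. \textbf{6} (2015) 219.
\bibitem{JMM} J. Joshi, P. K. Mishra and S. Mishra, arXiv:2401.02247.
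\bibitem{Peruani} F. Peruani and L. G. Morelli, Phys. Rev. Lett. \textbf{99} (2007) 010602.
\bibitem{Schnitzer} M. J. Schnitzer, Phys. Rev. E \textbf{48} (1993) 2553.
\bibitem{Hormander} L. H\"ormander, Acta Math. \textbf{119} (1967) 147.
\bibitem{FP} A. Fannjiang and G. Papanicolaou, SIAM J. Appl. Math. \textbf{54} (1994) 333.
\bibitem{KLO} T. Komorowski, C. Landim and S. Olla, \textit{Fluctuations in Markov Processes} (Springer, 2012).
\bibitem{AM} M. Avellaneda and A. J. Majda, Commun. Math. Phys. \textbf{138} (1991) 339.
\bibitem{Pavliotis} G. A. Pavliotis, IMA J. Appl. Math. \textbf{75} (2010) 951.
\bibitem{Bolthausen} E. Bolthausen, Probab. Theory Relat. Fields \textbf{72} (1986) 305.
\bibitem{JKO} V. V. Jikov, S. M. Kozlov and O. A. Oleinik, \textit{Homogenization of Differential Operators and Integral Functionals} (Springer, 1994).
\bibitem{Rayleigh} Lord Rayleigh, Philos. Mag. \textbf{34} (1892) 481.
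\bibitem{Silver} H. Silver, N. E. Frankel and B. W. Ninham, J. Math. Phys. \textbf{13} (1972) 468.
\bibitem{Dykhne} A. M. Dykhne, Sov. Phys. JETP \textbf{32} (1971) 63.
\bibitem{Reichert} J. Reichert and T. Voigtmann, arXiv:2010.13769.
\bibitem{Soto} R. Soto, Phys. Fluids \textbf{37} (2025) 033309.
\bibitem{Breoni} D. Breoni, M. Schmiedeberg and H. L\"owen, arXiv:2010.11076.
\bibitem{Caprini} L. Caprini \textit{et al.}, arXiv:2111.10304.
\bibitem{Peng} Z. Peng, arXiv:2410.09007.
\bibitem{Dinelli} A. Dinelli and P. L. Muzzeddu, arXiv:2604.09453.
\bibitem{Demery} V. D\'emery, O. B\'enichou and H. Jacquin, New J. Phys. \textbf{16} (2014) 053032.
\bibitem{Akintunde} A. Akintunde and S. A. Mallory, arXiv:2601.13274.
\end{thebibliography}

\end{document}
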